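\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\title{Star factors with stars of size $\sqrt d-O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of minimum degree $d$ has a spanning forest
of stars, each with at least $\sqrt d-O(1)$ edges. This is best
possible up to the additive constant. It improves the bound
$\Omega((d/\log d)^{1/3})$ of Alon and Wormald and the bound
$\sqrt d-O(d^{1/4}\sqrt{\log d})$ of Nenadov. We also show that for
every $g\ge 2$, minimum degree $g^2-g$ does not guarantee a spanning
forest of stars with at least $g$ edges each.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, with no loops or multiple edges. A
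{\em star} of {\em size} $t$ consists of a {\em center} joined to $t$
{\em leaves}. A {\em star factor} of a graph is a collection of
vertex disjoint stars in it that cover all its vertices. Let $f(d)$
be the largest $g$ such that every graph of minimum degree at least
$d$ has a star factor whose stars all have size at least $g$.
Conversely, let $d(g)$ be the least $d$ with $f(d)\ge g$.

The question whether $f(d)$ tends to infinity arose in the work of
Havet, Klazar, Kratochv\'{\i}l, Kratsch and Liedloff \cite{HKKKL} on
exact algorithms for $L(2,1)$-labeling. Alon and Wormald \cite{AW}
answered it by proving that $f(d)=\Omega((d/\log d)^{1/3})$. They also
showed that for regular graphs the right order is $d/\log d$. General
graphs behave differently, as Nenadov \cite{Ne} discovered. He proved
that
$$
\sqrt d-O\big(d^{1/4}\sqrt{\log d}\big)\le f(d)\le
\lceil\sqrt d\,\rceil+1,
$$
and to the best of our knowledge these bounds have not been improved
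since. Our main result determines $f(d)$ up to an additive constant.

\begin{theo}
\label{t11}
For all sufficiently large $g$, every graph of minimum degree at least
$g^2+10^6g$ has a star factor in which all stars have size at least
$g$. Consequently, there is an absolute constant $c$ such that
$f(d)\ge\sqrt d-c$ for all $d\ge 1$.
\end{theo}

With its parameters optimized, the construction in \cite{Ne} gives
$d(g)\ge g^2-g$. It is tempting to guess that this is the exact
value, since degree $g^2-g$ suffices to cover any {\em independent}
set by disjoint stars of size at least $g$ (see Section 4). Our second
result shows that the guess is wrong for every $g\ge2$.

\begin{theo}
\label{t12}
For every $g\ge 2$ there is a graph of minimum degree $g^2-g$ in which
every star factor contains a star of size less than $g$.
Consequently, $f(d)<\sqrt d+\frac12$ for all $d\ge 1$.
\end{theo}

Together, the two theorems give
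$$
f(d)=\sqrt d+O(1) \qquad\mbox{and}\qquad d(g)=g^2+O(g).
$$
The constant $10^6$ has been chosen for convenience only. The proof of
Theorem \ref{t11} uses Hall's theorem and the Lov\'asz Local Lemma, as
do the proofs in \cite{AW} and \cite{Ne}. It has two further
ingredients. The first centers are found by maximizing a potential
function, and some later ones are found by a theorem of Kyng, Luh and
Song \cite{KLS}, which strengthens the solution of the Kadison--Singer
problem by Marcus, Spielman and Srivastava \cite{MSS}.

We write $N_G(v)$ for the neighborhood of a vertex $v$ in a graph $G$,
and $N_G(X)$ for the union of the neighborhoods of the vertices in
$X$. The subscript is dropped for the host graph $G$. The indicator
vector of a set $X$ is ${\bf 1}_X$, and $\|\cdot\|$ is the Euclidean
norm of a vector or the operator norm of a matrix.

Section 2 describes the construction behind Theorem \ref{t12}, and
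Section 3 is devoted to Theorem \ref{t11}. In Section 4 we discuss the
exact value of $d(g)$, which remains open.

\section{Graphs without large-star factors}

\noindent
{\bf Proof of Theorem \ref{t12}:}\,
Put $q=g-1$ and $d=gq$. We first define a graph $G_0$. It contains a
clique $x_1,\ldots,x_g$, further vertices $y_1,\ldots,y_q$, and, for
every pair $(i,j)$ with $1\le i\le g$ and $1\le j\le q$, three sets
$A_{ij},B_{ij},D_{ij}$ of sizes $q$, $q$ and $d-q+1$, respectively.
All these sets are disjoint. Between $A_{ij}$ and $D_{ij}$ we put all
edges, and between $A_{ij}$ and $B_{ij}$ all edges except a perfect
matching. Finally, every vertex of $B_{ij}$ is joined to $x_i$ and to
$y_j$.

Call the vertices $x_i$, $y_j$ and those of the sets $A_{ij}$ {\em
inner}. Their degrees are $q+q^2$, $gq$ and $(d-q+1)+(q-1)$,
respectively, and all three numbers equal $d$. The vertices of
$B_{ij}$ have degree $g$ in $G_0$, and those of $D_{ij}$ have degree
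$g-1$.

Let $G$ consist of $d+1$ disjoint copies of $G_0$ and a set $Z$ of $d$
new vertices, each joined to all the vertices of the copies that are
not inner. (This way of raising the small degrees is taken from
\cite{Ne}.) The minimum degree of $G$ is $d$. Suppose that $G$ has a
star factor with all stars of size at least $g$. At most $d$ copies
contain a center with a leaf in $Z$, so we may fix a copy that
contains no such center. From now on we work in this copy. Each of its
centers has all its leaves in the copy, and each of its inner vertices
is either a center or a leaf of a center in the copy.

No vertex of $D_{ij}$ is a center, as its degree is too small. Call a
pair $(i,j)$ {\em active} if $B_{ij}$ contains a center. Such a center
needs all its $g$ neighbors as leaves, including $x_i$ and $y_j$.
Hence, if there are $t$ active pairs, they involve $t$ distinct values
of $i$ and $t$ distinct values of $j$. In particular $t\le q$.

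If $(i,j)$ is not active, then no neighbor of $A_{ij}$ is a center, so
all $q$ vertices of $A_{ij}$ are centers. Their leaves occupy at least
$qg=d$ of the $d+1$ vertices of $B_{ij}\cup D_{ij}$. Therefore
\begin{equation}
\label{e21}
\mbox{the stars centered at $x_i$ or $y_j$ have, in total, at most
one leaf in $B_{ij}$.}
\end{equation}

Since $t<g$, some vertex of the clique belongs to no active pair. It
is either a center or a leaf of a center in the clique. In both cases
the clique contains a center, say $x_i$. None of the pairs $(i,j)$ is
active, since $x_i$ is not a leaf. We count the leaves of $x_i$.

At most $q-t$ of them lie in the clique, because $t$ other vertices of
the clique are leaves of the centers in active pairs. Next, suppose
that $j$ occurs in no active pair. Then $y_j$ has no neighbor that is
a center, and is thus a center itself. By (\ref{e21}) it has at most
one leaf in each of the $g$ sets $B_{1j},\ldots,B_{gj}$, so it has
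exactly one in each. By (\ref{e21}) again, $x_i$ has no leaf in
$B_{ij}$. For each of the other $t$ values of $j$, (\ref{e21}) allows
$x_i$ at most one leaf in $B_{ij}$. Altogether $x_i$ has at most
$(q-t)+t=g-1$ leaves, a contradiction.

For the last assertion, given any $d\ge1$, let $g-1$ be the integer
nearest to $\sqrt d$. Then $d<(g-\frac12)^2$, so $d\le g^2-g$, and
hence $f(d)\le g-1<\sqrt d+\frac12$. \qed

\section{The proof of the main result}

We begin with an informal description of the argument. First we choose
a set $C$ of centers such that every other vertex has only $O(g)$
neighbors in the set $U$ of vertices not dominated by $C$. The edges
inside $U$ can then be ignored. Next we set aside a random {\em
reserve} $R$ of dominated vertices, from which the members of $C$ will
take their leaves. Random sets play a similar role in \cite{AW} and
\cite{Ne}. We then cover $U$ following \cite[Lemma 3.1]{Ne}: stars
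with $g$ leaves in $U$ are removed greedily, after which every
available vertex has fewer than $g$ neighbors in the undominated part
of $U$, and the vertices of that part should all become centers.

The difficulty is that these vertices have lost their neighbors in
$R$, possibly a constant fraction of all their neighbors. If $v$ is
put in $R$ with probability $p(v)$, then this loss is made up by those
$v\notin R$ which are shared by at most $(1-\Omega(p(v)))g$ centers,
for a suitable implied constant. A set $X\subseteq U$ can therefore
violate Hall's condition only if the quadratic form
$\sum_v p(v)|N(v)\cap X|^2$ is large. We eliminate all such sets at
once by adding a sparse set $F$ of further centers, which meets the
neighborhood of every such $X$. The members of $F$ take their leaves
from $R$ as well, and this too is guaranteed by a bound on a quadratic
form. The following theorem lets us control both forms with no
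logarithmic loss.

\begin{theo}[Kyng, Luh and Song {\cite[Theorem 1.4]{KLS}}]
\label{t31}
Let $\xi_1,\ldots,\xi_n$ be independent real random variables with
finite support, let $u_1,\ldots,u_n$ be vectors in a real Euclidean
space, and put
$\sigma^2=\|\sum_i {\rm Var}[\xi_i](u_iu_i^T)^2\|$. Then there are
values $\varepsilon_i$ in the support of $\xi_i$ such that
$$
\Big\|\sum_i \varepsilon_iu_iu_i^T-\sum_i{\bf E}[\xi_i]u_iu_i^T\Big\|
\le 4\sigma .
$$
\end{theo}

We use it through the next lemma. The normalization in its proof is a
familiar device from spectral sparsification.

\begin{lemma}
\label{l32}
Let $J$ be a finite set. For $i\in J$ let $0\le\pi_i\le1$, and let
$a_i\in\mathbb{R}^r$ and $b_i\in\mathbb{R}^s$ have norm at most $1$.
Assume that $\sum_{i\in J}\pi_i\langle b_i,y\rangle^2\le\|y\|^2$ for
all $y\in\mathbb{R}^s$. Then some $F\subseteq J$ has the following two
properties.

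\noindent
(i) $\sum_{i\in F}\langle b_i,y\rangle^2\le129\|y\|^2$ for all
$y\in\mathbb{R}^s$.

\noindent
(ii) $\sum_{i\in J}\pi_i\langle a_i,x\rangle^2\le256\|x\|^2$ for all
$x\in\mathbb{R}^r$ that are orthogonal to every $a_i$ with $i\in F$.
\end{lemma}
{\bf Proof:}\,
Put $A=\sum_i\pi_ia_ia_i^T$ and $T=(A+256I)^{-1/2}$, and let
$u_i=(Ta_i,\,b_i/16)\in\mathbb{R}^{r+s}$. As $\|T\|\le1/16$, we have
$\|u_i\|^2\le1/128$. As $\|TAT\|\le1$, every $z=(x,y)$ satisfies
$$
\sum_i\pi_i\langle u_i,z\rangle^2\le
2x^TTATx+\frac{2}{256}\sum_i\pi_i\langle b_i,y\rangle^2\le2\|z\|^2 .
$$
Apply Theorem \ref{t31} to $\{0,1\}$-valued variables $\xi_i$ with
means $\pi_i$. Since ${\rm Var}[\xi_i]\le\pi_i$ and
$(u_iu_i^T)^2=\|u_i\|^2u_iu_i^T$, we have $\sigma^2\le 2/128$, that
is, $4\sigma\le1/2$. Thus $F=\{i:\varepsilon_i=1\}$ satisfies
$$
\Big|\sum_{i\in F}\langle u_i,z\rangle^2
-\sum_{i\in J}\pi_i\langle u_i,z\rangle^2\Big|\le\frac12\|z\|^2
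\qquad\mbox{for all } z.
$$
Taking $z=(0,y)$ and multiplying by $256$ gives (i). For (ii) take
$z=(T^{-1}x,0)$, so that $\langle u_i,z\rangle=\langle a_i,x\rangle$.
The sum over $F$ vanishes, and we obtain
$x^TAx\le\frac12(x^TAx+256\|x\|^2)$, as required. \qed
\vspace{0.3cm}

Three standard facts will also be needed. By Hall's theorem, if every
subset $X$ of one class of a bipartite graph has at least $g|X|$
neighbors, then the vertices of that class can be given pairwise
disjoint sets of $g$ neighbors each. By the Chernoff bounds, a sum $Y$
of independent $[0,1]$-valued variables with ${\bf E}[Y]=\mu$
satisfies $\Pr[Y\le\mu/2]\le e^{-\mu/8}$ and
$\Pr[Y\ge2\mu]\le e^{-\mu/3}$. By the Local Lemma \cite[Corollary
5.1.2]{AS}, finitely many events can all be avoided if each has
probability at most $\rho$, each is mutually independent of all but at
most $\Delta$ others, and $e\rho(\Delta+1)\le1$.
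\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{t11}:}\,
The second assertion follows from the first. Indeed, for large $d$ the
integer $g=\lfloor\sqrt d\rfloor-5\cdot10^5$ satisfies
$g^2+10^6g\le d$, and the finitely many other values of $d$ are
covered by increasing $c$.

Let $g$ be large, and let $G=(V,E)$ have minimum degree at least
$d=g^2+10^6g$. Put
$$
k=320g,\qquad \alpha=k/g^2,\qquad \beta=600,\qquad m=d-2k .
$$
Note that $\alpha\le1$ and $g^2+1032\beta g\le m\le2g^2$.

For a set $C\subseteq V$, give each vertex outside $C$ the value $0$,
$1$ or $1+\alpha$, according as it has no neighbor, one neighbor, or
at least two neighbors in $C$. Let $\Phi(C)$ be the sum of these
values minus $k|C|$, and fix a set $C$ that maximizes $\Phi$. Let $U$,
$P$ and $Q$ be the sets of vertices outside $C$ that have exactly
zero, one and two neighbors in $C$, respectively. Let
$W=V\setminus(C\cup U)$. Thus $P\cup Q\subseteq W$, and every vertex
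of $W$ has a neighbor in $C$.

\begin{claim}
\label{c31}
(i) Every $v\notin C$ has at most $2k$ neighbors in $U$ and at most
$2g^2$ neighbors in $P$.

\noindent
(ii) Every $z\in C$ has at least $160g$ neighbors in $P$ or at least
$g^2/2$ neighbors in $Q$.
\end{claim}
{\bf Proof:}\,
When $v$ is added to $C$, its own value, which is at most $2$, is
lost. Hence $\Phi$ increases by at least
$|N(v)\cap U|+\alpha|N(v)\cap P|-2-k$. This cannot be positive, so
$|N(v)\cap U|+\alpha|N(v)\cap P|\le 2k$, which gives (i). When $z$ is
removed from $C$, $\Phi$ increases by at least
$k-|N(z)\cap P|-\alpha|N(z)\cap Q|$. Hence one of the two subtracted
terms is at least $k/2$, which gives (ii). \qed
\vspace{0.3cm}

By part (i), each $u\in U$ has at least $m$ neighbors in $W$. Fix a
set $M(u)$ of exactly $m$ of them. Similarly, each $x\in P$ has at
least $d-1-2k\ge g^2$ neighbors in $W$. For each $x\in P$ pick $g^2$
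edges joining $x$ to $W$, and let $H$ be the graph on $W$ formed by
all picked edges. Write $h(v)$ for the degree of $v$ in $H$. Every
edge of $H$ has an end in $P$, and $h(x)\ge g^2$ for $x\in P$. By
Claim \ref{c31}(i), $h(v)\le g^2+2g^2=3g^2$ for all $v\in W$. For
$v\in W$ define
$$
p(v)=\max\Big\{\frac{\beta}{g},\ \frac{h(v)}{20g^2}\Big\}.
$$
Then $p(v)\le1/4$ for all $v\in W$, and $p(x)\ge1/20$ for $x\in P$.
Call $v$ {\em big} if $h(v)\ge20\beta g$, and {\em small} otherwise.
So $p(v)=h(v)/(20g^2)$ for big $v$, and $p(v)=\beta/g$ for small $v$.
We claim that
\begin{equation}
\label{e31}
p(w)h(v)\ge\beta g\qquad\mbox{whenever $v$ is big and $w\in N_H(v)$.}
\end{equation}
Indeed, if $v\in P$ then $h(v)\ge g^2$ and $p(w)\ge\beta/g$. If
$v\notin P$ then $w\in P$, so $p(w)\ge1/20$, while
$h(v)\ge20\beta g$.

\begin{claim}
\label{c32}
There is a set $R\subseteq W$ with the following properties.

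\noindent
(i) Every $z\in C$ has at least $4g$ neighbors in $R\cap(P\cup Q)$.

\noindent
(ii) For every big vertex $v$,
$$
Z_v:=\sum_{w\in N_H(v)\cap R}\frac1{p(w)h(v)}\ge\frac12 .
$$

\noindent
(iii) For every $u\in U$,
$|M(u)\cap R|\le2\sum_{v\in M(u)}p(v)$.
\end{claim}
{\bf Proof:}\,
Put each $v\in W$ in $R$ independently, with probability $p(v)$. We
define one bad event for each of the required inequalities.

For $z\in C$, use Claim \ref{c31}(ii) to fix a set of either $160g$
neighbors of $z$ in $P$ or $\lceil g^2/2\rceil$ neighbors of $z$ in
$Q$. In both cases the expected number of its members in $R$ is at
least $8g$. The bad event is that fewer than $4g$ of them lie in $R$,
and it has probability at most $e^{-g}$.

For a big vertex $v$, the bad event is that $Z_v<1/2$. By (\ref{e31}),
$\beta gZ_v$ is a sum of independent $[0,1]$-valued variables, and its
mean is $\beta g$. So this event has probability at most
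$e^{-\beta g/8}$.

For $u\in U$, the bad event is that (iii) fails for $u$. The mean of
$|M(u)\cap R|$ is $\sum_{v\in M(u)}p(v)\ge m\beta/g\ge\beta g$, so
this event has probability at most $e^{-\beta g/3}$.

Each bad event is determined by the choices at no more than $3g^2$
vertices. The choice at a given vertex affects at most $2$ events of
the first kind, at most $3g^2$ of the second, and, by Claim
\ref{c31}(i), at most $2k$ of the third. Thus each bad event has
probability at most $e^{-g}$ and is mutually independent of all but at
most $12g^4$ others. The Local Lemma applies. \qed
\vspace{0.3cm}

Fix such a set $R$. Since $1+4p(v)\le2$, property (iii) implies that
for every $u\in U$,
\begin{equation}
\label{e32}
\sum_{v\in M(u)\setminus R}(1+4p(v))\ge
m+4\sum_{v\in M(u)}p(v)-2|M(u)\cap R|\ge m .
\end{equation}

Now take a maximal collection of vertex disjoint stars of size $g$
with centers in $W\setminus R$ and leaves in $U$. Let $C'$ be the set
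of their centers, and put $U'=U\setminus N(C')$. No vertex of $U'$
belongs to any of these stars, and
\begin{equation}
\label{e33}
|N(v)\cap U'|<g\qquad\mbox{for every } v\in W\setminus R.
\end{equation}
For $v\in C'$ this holds by the definition of $U'$, and for the other
vertices by maximality. Let $J$ be the set of big vertices in
$W\setminus(R\cup C')$.

\begin{claim}
\label{c33}
There is a set $F\subseteq J$ with the following properties.

\noindent
(i) $|N(F_1)\cap R|\ge2g|F_1|$ for every $F_1\subseteq F$.

\noindent
(ii) For every $X\subseteq U'\setminus N(F)$,
$$
\sum_{v\in J}p(v)|N(v)\cap X|^2\le256\beta g^2|X| .
$$
\end{claim}
{\bf Proof:}\,
For $v\in J$ define a vector $\phi_v$ with coordinates indexed by $R$,
by putting
$$
\phi_v(w)=\frac1{Z_v\,p(w)h(v)}\qquad\mbox{for } w\in N_H(v)\cap R,
$$
and $\phi_v(w)=0$ for all other $w\in R$. Its entries sum to $1$. By
(\ref{e31}) and Claim \ref{c32}(ii), none of them exceeds
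$2/(\beta g)$. We apply Lemma \ref{l32} with
$$
\pi_v=\frac{p(v)}{\beta g}=\frac{h(v)}{20\beta g^3},\qquad
a_v=\frac{{\bf 1}_{N(v)\cap U'}}{\sqrt g},\qquad
b_v=\sqrt{\frac{\beta g}2}\;\phi_v ,
$$
where the coordinates of $a_v$ are indexed by $U'$. Clearly
$\pi_v\le1$. By (\ref{e33}) we have $\|a_v\|\le1$, and also
$\|b_v\|^2\le\frac{\beta g}2\max_w\phi_v(w)\le1$.

To check the remaining hypothesis, fix $w\in R$. For all $v\in J$ we
have $\pi_v\phi_v(w)\le1/(10\beta g^3p(w))$. Moreover,
$\phi_v(w)\ne0$ for at most $h(w)\le20g^2p(w)$ vertices $v$. Hence
$\sum_v\pi_v\phi_v(w)\le2/(\beta g)$. By the Cauchy--Schwarz
inequality, $\langle\phi_v,y\rangle^2\le\sum_w\phi_v(w)y_w^2$, and so
$$
\sum_{v\in J}\pi_v\langle b_v,y\rangle^2\le
\frac{\beta g}2\sum_{w\in R}y_w^2\sum_{v\in J}\pi_v\phi_v(w)\le\|y\|^2 .
$$

Let $F$ be the set supplied by the lemma. Given $F_1\subseteq F$, take
$y={\bf 1}_{N(F_1)\cap R}$. Then
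$\langle b_v,y\rangle^2=\beta g/2=300g$ for every $v\in F_1$. Part (i)
of the lemma gives $300g|F_1|\le129|N(F_1)\cap R|$, which proves (i).
If $X\subseteq U'\setminus N(F)$, then ${\bf 1}_X$ is orthogonal to
$a_v$ for every $v\in F$, and part (ii) of the lemma with
$x={\bf 1}_X$ is precisely (ii). \qed
\vspace{0.3cm}

Fix such a set $F$ and put $U''=U'\setminus N(F)$. The centers of our
star factor will be the vertices of $C\cup F\cup C'\cup U''$. Those in
$C'$ already have their leaves. The last claim provides leaves for the
others.

\begin{claim}
\label{c34}
(i) Every $Y\subseteq C\cup F$ has at least $g|Y|$ neighbors in $R$.

\noindent
(ii) Every $X\subseteq U''$ has at least $g|X|$ neighbors in
$W\setminus(R\cup C'\cup F)$.
\end{claim}
{\bf Proof:}\,

\noindent
(i) A vertex of $P\cup Q$ has at most two neighbors in $C$. So Claim
\ref{c32}(i) shows that $Y\cap C$ has at least $2g|Y\cap C|$ neighbors
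in $R$. By Claim \ref{c33}(i), $Y\cap F$ has at least $2g|Y\cap F|$
neighbors in $R$. One of these two sets contains at least half of $Y$.

\noindent
(ii) Let $S=\big(\bigcup_{u\in X}M(u)\big)\setminus R$. No vertex of
$U''$ is adjacent to $C'\cup F$, so
$S\subseteq W\setminus(R\cup C'\cup F)$. It suffices to show that
$|S|\ge g|X|$. For $v\in S$ let $n_v$ be the number of $u\in X$ with
$v\in M(u)$. By (\ref{e33}), $n_v\le|N(v)\cap X|<g$. For $0\le t\le1$
we have $1\ge t+t(1-t)\ge t+4p(v)t(1-t)$. Taking $t=n_v/g$ and summing
over $v\in S$, we get
\begin{equation}
\label{e34}
|S|\ge\frac1g\sum_{v\in S}(1+4p(v))n_v-\frac4{g^2}\sum_{v\in S}p(v)n_v^2 .
\end{equation}
By (\ref{e32}), the first sum satisfies
$$
\sum_{v\in S}(1+4p(v))n_v=
\sum_{u\in X}\ \sum_{v\in M(u)\setminus R}(1+4p(v))\ge m|X| .
$$
The big vertices of $S$ lie in $J$, so by Claim \ref{c33}(ii) they
contribute at most $256\beta g^2|X|$ to the second sum. A small vertex
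has $p(v)n_v^2\le\beta n_v$, so the small vertices contribute at most
$\beta\sum_{v\in S}n_v\le\beta m|X|\le2\beta g^2|X|$. Substituting in
(\ref{e34}) yields
$$
|S|\ge\Big(\frac mg-1032\beta\Big)|X|\ge g|X| ,
$$
as needed. \qed
\vspace{0.3cm}

By Claim \ref{c34} and Hall's theorem, the vertices of $C\cup F$ can
be given disjoint sets of $g$ leaves in $R$, and the vertices of $U''$
can be given disjoint sets of $g$ leaves in
$W\setminus(R\cup C'\cup F)$. The vertices of $C'$ keep their $g$
leaves, which lie in $U\setminus U'$. These three pools of leaves are
pairwise disjoint and contain no center, so we have vertex disjoint
stars of size $g$. A vertex not yet covered lies either in $W$, and is
then adjacent to $C$, or in $U\setminus U''$, and is then adjacent to
$C'\cup F$. Attaching each such vertex to an adjacent center produces
a star factor of $G$ with all stars of size at least $g$. \qed

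\section{Concluding remarks and open problems}

For all large $g$ we now know that
$$
g^2-g+1\le d(g)\le g^2+10^6g .
$$
We have not been able to determine $d(g)$ exactly. We conjecture that
the lower bound is the truth for all large $g$, or equivalently, that
for all large $d$ the value of $f(d)$ is the integer nearest to
$\sqrt d$. The weaker estimate $d(g)\le g^2-g+o(g)$ is also open. It
would already confirm this formula for $f(d)$ for all $d$ outside a
set of density zero. Our proof loses a term linear in $g$ at two main
points, and neither loss seems avoidable by tuning the constants. It
ignores the edges inside $U$, and it supplies every vertex of $F$ with
a full set of $g$ leaves from the reserve.

The argument of \cite[Lemma 3.1]{Ne} shows that the edges between the
vertices to be covered are the only obstacle. Let $g\ge 2$, and let
$A$ be an independent set of vertices of degree at least $g(g-1)$.
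Take a maximal collection of disjoint stars of size $g$ with all
leaves in $A$, and let $A'$ be the set of vertices of $A$ adjacent to
none of their centers. Every vertex has at most $g-1$ neighbors in
$A'$, so $|N(X)|\ge g|X|$ for all $X\subseteq A'$. By Hall's theorem
the vertices of $A'$ can all become centers, and thus $A$ is covered
by disjoint stars of size at least $g$. In the graph of Section 2 the
inner vertices do span edges, and this raises the threshold by at
least one. It would be interesting to know whether such edges can
raise it by more when $g$ is large.

The conjectured formula does fail for $g=2$. Consider the cubic graph
obtained from a cycle of length $8$ by adding its four main diagonals.
A star factor of it with all stars of size at least $2$ would have to
consist of two stars of size $3$, that is, of two disjoint closed
neighborhoods. There are no such neighborhoods, since the graph has
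diameter $2$. Hence $d(2)\ge4$. The problem of finding $d(g)$ for
small $g$, raised in \cite{AW}, is likely to require different
methods.

\end{document}
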